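\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{KeyLemma}[thm]{Key Lemma}
\newtheorem*{Conjecture}{Conjecture}
\newtheorem*{SmallIntro}{Theorem \ref{Small}}
\newtheorem*{EqualIntro}{Theorem \ref{Equal}}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Convention}[thm]{Convention}
\newtheorem{Example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\nvol}{\widehat{\operatorname{vol}}}

\begin{document}

\title{$F$-signature of hypersurface pairs}
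\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhuang has conjectured that the $F$-signatures of the reductions of an $n$-dimensional klt singularity are asymptotically at least its normalized volume divided by $n^n$. We study this conjecture for pairs $(\CC^n,f^t)$ in arbitrary dimension. We prove it, with the sharp constant, for every polynomial $f$ of order $d$ and every $t<1/(nd^3)$. We also prove it for all $t$ below the log canonical threshold for a class of hyperplane arrangements that contains the irreducible complex reflection arrangements. For these, the limit $F$-signature exists and the conjectured inequality is an equality. The conjecture is not settled here in general.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R=k[x_1,\dots,x_n]$, where $k$ is a field of characteristic $p>0$, and let $\m=(x_1,\dots,x_n)$. Given a non-zero $f\in R$ and a real number $t\geq 0$, the \emph{$F$-signature} of the pair $(R,f^t)$ at the origin is
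\[ s(f^t)=\lim_{q=p^e\to\infty} q^{-n}\len R/\big(\m^{[q]}:f^{\lceil tq\rceil}\big). \]
It measures the proportion of Frobenius splittings of $R$ that survive when the boundary $f^t$ is imposed \cite{BST12,BST13}. Even for plane curves, its dependence on $t$ and $p$ is intricate.

Now suppose that $f\in\CC[x_1,\dots,x_n]$ and that $(\CC^n,f^t)$ is klt at the origin. Its \emph{normalized volume} \cite{Li} is
\[ \nvol(f^t)=\inf_v\ \big(A(v)-t\,v(f)\big)^n\vol(v), \]
where $v$ runs over the real valuations centered at the origin with finite log discrepancy $A(v)$. At $t=0$, the two invariants equal $1$ and $n^n$, respectively.

Carvajal-Rojas, Schwede and Tucker conjectured that the $F$-signatures of the reductions of a klt singularity stay bounded away from zero \cite{CRST}. For recent work on this question, and on normalized volumes under reduction modulo $p$, see \cite{LP,NV}. Zhuang has proposed a precise lower bound \cite{Zhu}. For the pairs above, with $f_p$ denoting the reduction of $f$ to characteristic $p$, it takes the following form.

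\begin{Conjecture}
$\displaystyle \liminf_{p\to\infty} s(f_p^t)\ \geq\ \nvol(f^t)/n^n$.
\end{Conjecture}

The left-hand side is known in few cases. Lines in the plane are covered by Monsky's estimates for syzygy gaps \cite{Mon}, diagonal hypersurfaces are treated in \cite{CSTZ}, and binomials in two variables in \cite{BCPT}. Our first result places no condition on the dimension or on the hypersurface.

\begin{SmallIntro}
Let $n\geq 2$, and let $f\in\CC[x_1,\dots,x_n]$ have order $d\geq1$ at the origin. If $0\leq t<1/(nd^3)$, then
\[ s(f_p^t)\ \geq\ \nvol(f^t)/n^n-O(1/p). \]
\end{SmallIntro}

Since the two sides agree at $t=0$, this cannot be deduced from any comparison that loses a dimensional constant. For products of linear forms, the two sides also agree to first order in $t$, and the comparison at second order involves a combinatorial invariant $\delta(f)$; see Definition \ref{Defect}. When $f$ is semistable and $\delta(f)$ is not positive, our second-order estimate leaves no room for error terms. We treat this case by an exact computation, which is valid on the whole klt range.

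\begin{EqualIntro}
Let $n\geq2$, and let $f\in\CC[x_1,\dots,x_n]$ be a semistable product of $d\geq1$ linear forms with $\delta(f)\leq0$. If $0\leq t<n/d$, then
\[ s(f_p^t)=\Big(1-\frac{td}{n}\Big)^n+O(1/p)\qquad\text{and}\qquad \frac{\nvol(f^t)}{n^n}=\Big(1-\frac{td}{n}\Big)^n. \]
\end{EqualIntro}

\begin{Example}
By Lemma \ref{Reflection}, the hypotheses hold for the arrangement of any irreducible finite complex reflection group. For an irreducible Coxeter arrangement of rank $n$ and Coxeter number $h$, the limit $F$-signature is therefore $(1-th/2)^n$. For instance, if $f=x_1\cdots x_n\prod_{i<j}(x_i-x_j)$, then
\[ \lim_{p\to\infty}s(f_p^t)=\Big(1-\frac{(n+1)t}{2}\Big)^n\qquad\text{for }0\leq t<\frac2{n+1}. \]
\end{Example}

These theorems fall short of the full conjecture. We do not treat singular ambient spaces, nor large values of $t$ for a general $f$.

Both theorems rest on Key Lemma \ref{Key}. Its proof regards a certain local cohomology class as the Euler class of a surjection from a reflexive sheaf on $\PP^{n-1}$ to a line bundle, and recomputes the class using other sections of that sheaf. The sheaf is a Frobenius-twisted version of Ziegler's sheaf of logarithmic forms of a multiarrangement \cite{Zie}, and our formula for its second Chern class parallels the local-global formula of \cite{ATW}. We bound its instability by means of a connection, following an idea used in \cite{SB,Lan}, and then apply Langer's boundedness theorem. The invariant $\delta$ is a version of the quadratic form in the Miyaoka--Yau inequality of de Borbon and Panov \cite{dBP}.

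\section{Preliminaries}

Throughout, $R=k[x_1,\dots,x_n]$ has characteristic $p>0$, and $q$ is a power of $p$. The ideal $\m^{[q]}=(x_1^q,\dots,x_n^q)$ is unchanged by linear changes of coordinates.

\subsection{Ranks and $F$-signatures}

\begin{Definition}
For non-zero $g\in R$, set $\rho_q(g)=q^{-n}\len R/(\m^{[q]}:g)$. Thus $q^n\rho_q(g)$ is the rank of multiplication by $g$ on $R/\m^{[q]}$.
\end{Definition}

This number is unaffected by extending $k$ or adjoining variables. If non-negative real weights are assigned to a basis of the linear forms, we write $\ini(g)$ for the sum of the terms of $g$ of lowest weight.

\begin{Lemma}\label{Ranks}
Let $g,h\in R$ be non-zero.
\begin{enumerate}
\item $\rho_q(g)\geq\rho_q(gh)\geq\rho_q(g)+\rho_q(h)-1$.
\item If $g$ and $h$ involve disjoint sets of variables, then $\rho_q(gh)=\rho_q(g)\rho_q(h)$.
\item $\rho_q(g)\geq\rho_q(\ini(g))$ for every choice of weights.
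\item $\rho_q(g)\geq1-\ord(g)/q$.
\item $\rho_{pq}(g^p)=\rho_q(g)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first two statements are the usual facts about the rank of a composite and of a tensor product. For (3), the weights grade $B=R/\m^{[q]}$. The subspace $gB$ has the same dimension as the span of the initial forms of its elements, and this span contains $\ini(g)B$. Two applications of (3) reduce (4) to the case of a monomial of degree $\ord(g)$, where it follows from (1). Finally, (5) follows from the flatness of Frobenius.
\end{proof}

By (5), $s(f^{\lambda/p})=\rho_p(f^\lambda)$ for every integer $\lambda\geq0$. By (1) and (4), $t\mapsto s(f^t)$ is Lipschitz with constant $\ord(f)$. Hence
\begin{equation}\label{LevelOne}
\big|s(f^t)-\rho_p(f^\lambda)\big|\leq\ord(f)\cdot|t-\lambda/p| .
\end{equation}
Statements (2) and (3) pass to the limit, and so hold for $F$-signatures as well.

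\subsection{Characteristic zero}

\begin{Convention}
Given $f\in\CC[x_1,\dots,x_n]$, choose a finitely generated subring $\Lambda\subseteq\CC$ containing its coefficients. We write $f_p$ for the image of $f$ modulo any maximal ideal of $\Lambda$ of residue characteristic $p$. We enlarge $\Lambda$ as needed, so that the finitely many factorizations and coordinate changes under discussion are defined over it, and the relevant non-zero coefficients and minors are units. In particular, linear factors of $f$ have the same dependence relations before and after reduction. Constants in $O(1/p)$ may depend on $f$ and $t$, but not on the maximal ideal.
\end{Convention}

The monomial valuation $v$ with positive weights $w_1,\dots,w_n$ has $A(v)=\sum w_i$ and $\vol(v)=1/\prod w_i$. Therefore
\begin{equation}\label{Monomial}
\nvol(f^t)\leq\frac{\big(\sum w_i-t\,v(f)\big)^n}{\prod w_i}.
\end{equation}
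We will also use the elementary inequality
\begin{equation}\label{Taylor}
(1-\tau)^n\leq1-n\tau+\tbinom n2\tau^2\qquad(0\leq\tau\leq1).
\end{equation}

\section{Some remarks on products of linear forms}

Let $V$ be the space of linear forms in $n$ variables over a field, and consider $g=\prod_{i=1}^m\ell_i^{a_i}$, where the $\ell_i\in V$ are pairwise non-proportional. For a subspace $W\subseteq V$, let $g_W$ be the product of the factors $\ell_i^{a_i}$ with $\ell_i\in W$, and set $a(W)=\deg g_W$. A \emph{plane} of $g$ is a two-dimensional subspace spanned by two of the $\ell_i$.

\begin{Definition}\label{Defect}
We call $g$ \emph{semistable} if $a(W)\leq\frac{\dim W}{n}\deg g$ for every subspace $W\subseteq V$. For a plane $W$ of $g$, set
\[ \nu_W=\max\Big\{\frac{a(W)}2,\ \max_{\ell_i\in W}a_i\Big\},\qquad c_W=\nu_W\big(a(W)-\nu_W\big). \]
Summing over the planes of $g$, we define
\[ c(g)=\sum_Wc_W,\qquad\delta(g)=c(g)-\frac{n-1}{2n}(\deg g)^2 . \]
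\end{Definition}

Note that $\delta(g)\in\frac1{4n}\mathbb Z$ and $\delta(g^\lambda)=\lambda^2\delta(g)$. The next lemma is a standard property of reflection arrangements (compare \cite{dBP}).

\begin{Lemma}\label{Reflection}
Let $\ell_1,\dots,\ell_m$ define the mirrors of an irreducible finite complex reflection group, and let the $a_i$ be constant on orbits of mirrors. Then $g$ is semistable and $\delta(g)=0$.
\end{Lemma}

\begin{proof}
Put $d=\deg g$. Fix an invariant Hermitian form on $V$, and let $\pi_i$ be the orthogonal projection onto $\CC\ell_i$. By Schur's lemma, $\sum a_i\pi_i=\frac dn\,\mathrm{id}$. Multiplying by the orthogonal projection onto a subspace and taking traces proves semistability.

For a plane $W$, let $P_W$ be the restriction of $\sum_{\ell_i\in W}a_i\pi_i$ to $W$. Computing the second elementary symmetric function of the eigenvalues of $\sum a_i\pi_i$ gives
\[ \binom n2\frac{d^2}{n^2}=\sum_{i<j}a_ia_j\big(1-\operatorname{tr}\pi_i\pi_j\big)=\sum_W\det P_W . \]
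A reflection belonging to $\ell_i\in W$ preserves $W$ and commutes with $P_W$, so $\ell_i$ is an eigenvector of $P_W$. If $W$ contains exactly two forms $\ell_i,\ell_j$, this forces them to be orthogonal, and $\det P_W=a_ia_j=c_W$. Otherwise $P_W$ is the scalar $a(W)/2$, which is at least $a_i$ for each $\ell_i\in W$, and again $\det P_W=c_W$.
\end{proof}

We return to characteristic $p$, and put $E_q(g)=\rho_q(g)-1+(\deg g)/q$. The following estimate reduces the second-order behavior of $\rho_q$ to the case of two variables.

\begin{Lemma}\label{Planes}
If $g\in R$ is a product of $D\leq q$ linear forms, then
\[ E_q(g)\ \geq\ \sum_WE_q(g_W)-\binom D3q^{-3}, \]
where $W$ runs over the planes of $g$.
\end{Lemma}

\begin{proof}
We introduce the factors of $g$ one at a time, always summing over the planes of $g$ itself. Let $h$ be the product of the first $j<D$ factors, and let $\ell$ be the next one. Set $B=R/(\m^{[q]},\ell)$, and for $u\in R$ let $J(u)$ be the image of $(\m^{[q]}:u)$ in $B$. Multiplication by $u$ identifies $B/J(u)$ with $(\m^{[q]},u)/(\m^{[q]},u\ell)$. As $B$ has length $q^{n-1}$, we obtain, for homogeneous $u$,
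\begin{equation}\label{Increment}
E_q(u\ell)-E_q(u)=q^{-n}\len J(u).
\end{equation}

Let $W_1,\dots,W_r$ be the planes of $g$ containing $\ell$, and set $J_i=J(h_{W_i})\subseteq J(h)$. Write $h_{W_i}=\ell^ah_i$ with $\ell\nmid h_i$, and put $b_i=\deg h_i$, so that $\sum b_i\leq j$. Since $a<q$, we have $(\m^{[q]}:\ell^a)\subseteq(\m^{[q]},\ell)$. Consequently $h_i$ annihilates $J_i$.

It follows that $J_i\cap(J_1+\dots+J_{i-1})$ is annihilated by both $h_i$ and $h_1\cdots h_{i-1}$. If either is constant, the intersection is zero. Otherwise they are coprime in $R/(\ell)$, because $h_i$ reduces to a scalar times a power of a generator of $W_i/k\ell$. Together with the $q$th powers of $n-3$ general linear forms, they then form a system of parameters of $R/(\ell)$. As $B$ is Gorenstein, the annihilator of an ideal $I\subseteq B$ has the same length as $B/I$. In both cases we conclude that
\[ \len\big(J_i\cap(J_1+\dots+J_{i-1})\big)\leq b_i(b_1+\dots+b_{i-1})\,q^{n-3}. \]
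Hence $\len J(h)\geq\sum_i\len J_i-\binom j2q^{n-3}$. Apply \eqref{Increment} to $h$ and to each $h_{W_i}$, and sum over $0\leq j<D$.
\end{proof}

\section{Proof of the Key Lemma}

\begin{KeyLemma}\label{Key}
For all $n\geq2$ and $m\geq1$ there is a constant $C(n,m)$, independent of $k$ and $p$, with the following property. Let $g=\prod_{i=1}^m\ell_i^{a_i}\in R$ be semistable of degree $n\sigma$, where $\sigma<p$ is an integer. If $\delta(g)\leq0$, then
\[ \Big|\rho_p(g)-\Big(1-\frac\sigma p\Big)^n\Big|\leq\frac{C(n,m)}p . \]
\end{KeyLemma}

Until the end of the proof, we fix such a $g$ and assume, as we may, that $k$ is algebraically closed. Semistability gives $a_i\leq\sigma<p$. Let $L$ be the fraction field of $R$, let $e_1,\dots,e_n$ be the standard basis of $L^n$, and define an $L$-linear map
\[ \varepsilon:L^n\to L,\qquad\varepsilon(e_j)=x_j^p . \]

\begin{Lemma}\label{Euler}
Let $v_1,\dots,v_n\in L^n$ be such that the elements $h_j=\varepsilon(v_j)$ form a homogeneous system of parameters of $R$. Suppose that $g\det(w_1,\dots,w_n)\in R$ for all $w_1,\dots,w_n\in\{e_1,\dots,e_n,v_1,\dots,v_n\}$, and set $G=g\det(v_1,\dots,v_n)$. Then
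\[ (\m^{[p]}:g)=\big((h_1,\dots,h_n):G\big). \]
\end{Lemma}

\begin{proof}
Cover $U=\operatorname{Spec}R\setminus\{\m\}$ by the $2n$ affine open sets $\{\varepsilon(w)\neq0\}$, where $w$ runs over the $e_j$ and $v_j$. The formula
\[ (w_1,\dots,w_n)\longmapsto\frac{g\det(w_1,\dots,w_n)}{\varepsilon(w_1)\cdots\varepsilon(w_n)} \]
defines an alternating \v{C}ech $(n-1)$-cochain of $\OO_U$. Applying $\varepsilon$ to Cramer's identity
\[ \sum_{j=0}^n(-1)^j\det(w_0,\dots,\widehat{w_j},\dots,w_n)\,w_j=0 \]
shows that it is a cocycle. The $e_j$ and the $v_j$ each index a subcover, and restricting to these subcovers gives
\[ \Big[\frac g{x_1^p\cdots x_n^p}\Big]=\Big[\frac G{h_1\cdots h_n}\Big]\quad\text{in }H^{n-1}(U,\OO_U)=H^n_\m(R). \]
Since $R$ is Cohen--Macaulay, both ideals in the statement equal the annihilator of this class.
\end{proof}

We will find vectors $v_j$ for which $G$ has bounded degree. Let $\PP=\operatorname{Proj}R$, with structure sheaf $\OO$ and function field $K$, and let $H_i=\{\ell_i=0\}$. Write $b_i\in k^n$ for the coefficient vector of $\ell_i$. A superscript $(p)$ will indicate that every coordinate is raised to the $p$th power, so that $\varepsilon(b_i^{(p)})=\ell_i^p$. Inside the constant sheaf $K^n$, define
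\[ N_0=\OO^n+\sum_{i=1}^m\OO(a_iH_i)\,b_i^{(p)}, \]
and let $N$ be its reflexive hull. If $y$ is a local equation of $H_i$, then at the generic point of $H_i$ the sheaf $N$ has a basis consisting of $y^{-a_i}b_i^{(p)}$ and $n-1$ constant vectors. Thus $\det N=\OO(\sum a_iH_i)$, and $N$ has slope $\sigma$. Since $a_i<p$, the map $\varepsilon$ induces a morphism $N\to\OO(p)$. This morphism is surjective, as it is already surjective on $\OO^n$.

\begin{Lemma}\label{Slope}
$\mu_{\max}(N)\leq\sigma+(n-1)(m-1)$.
\end{Lemma}

\begin{proof}
It suffices to show that consecutive Harder--Narasimhan slopes of $N$ differ by at most $m-1$. Suppose that a proper non-zero step $F$ of the filtration, of rank $r$, satisfies $\mu_{\min}(F)>\mu_{\max}(N/F)+m-1$.

Coordinatewise differentiation on $K^n$ carries $N$ into $N\otimes\Omega_\PP(\sum H_i)$. Indeed, this may be checked in codimension one, where it is clear from the bases above. Since $\Omega_\PP(\sum H_i)\subseteq\OO(m-1)^n$, the induced $\OO$-linear map $F\to(N/F)\otimes\Omega_\PP(\sum H_i)$ vanishes by our assumption on slopes. The generic fiber of $F$ is therefore stable under all $k$-derivations of $K$, so its reduced row echelon basis has entries in $K^p$. Its Pl\"ucker vector can thus be written as $\omega^{(p)}$, where $\omega\in\bigwedge^rR^n$ has homogeneous coordinates of some degree $\gamma$ with no common factor.

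The vector $\omega^{(p)}$ defines an inclusion $\OO(-p\gamma)\to\det F$ that is an isomorphism off the $H_i$. At the generic point of $H_i$ we have
\[ \textstyle\bigwedge^rN=\bigwedge^r\OO^n+y^{-a_i}b_i^{(p)}\wedge\bigwedge^{r-1}\OO^n . \]
The inclusion therefore vanishes to order at most $a_i$ along $H_i$, and does not vanish there unless $\ell_i$ divides $b_i^{(p)}\wedge\omega^{(p)}=(b_i\wedge\omega)^{(p)}$. Let $W$ be the span of those $\ell_i$ that divide $b_i\wedge\omega$, and set $w=\dim W$. By semistability,
\[ \deg F\leq a(W)-p\gamma\leq w\sigma-p\gamma . \]

After renumbering, we may suppose that $\ell_1,\dots,\ell_w$ is a basis of $W$ and that $\ell_i$ divides $b_i\wedge\omega$ for $i\leq w$. Extend $b_1,\dots,b_w$ to a basis of $k^n$, and let $\omega_J$, with $|J|=r$, be a non-zero coordinate of $\omega$ in this basis. Then $\ell_i$ divides $\omega_J$ whenever $i\leq w$ and $i\notin J$, so $\gamma\geq w-r$. We find that $\deg F\leq r\sigma+\gamma(\sigma-p)\leq r\sigma$. This is impossible, since $F$ has larger slope than $N$.
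\end{proof}

\begin{Lemma}\label{Chern}
If $n\geq3$, then $\ch_2(N(-\sigma))\geq-\delta(g)$, where classes on $\PP$ are identified with their degrees.
\end{Lemma}

\begin{proof}
The surjection $\bigoplus_i\OO(a_iH_i)/\OO\to N_0/\OO^n$ is injective at the generic points of the $H_i$. Its source has no embedded points, so it is an isomorphism, and $\ch_2(N_0)=\frac12\sum a_i^2$. The sheaf $N/N_0$ is supported on the codimension two linear spaces defined by the planes $W$ of $g$. If $e_W$ is its length at the generic point of such a space, then
\[ \ch_2(N)=\tfrac12\sum_ia_i^2+\sum_We_W . \]

To compute $e_W$, carry out the same construction for $g_W$ over $S=\operatorname{Sym}W$. This gives a graded module $M_0=S^2+\sum_{\ell_i\in W}S\,\ell_i^{-a_i}b_i^{(p)}$, where $S^2$ is the free module on the span of these $b_i^{(p)}$. Its reflexive hull is free, say $M=S(d_1)\oplus S(d_2)$, with $d_1\geq d_2$ and $d_1+d_2=a(W)$. At the prime $WR$ on the affine cone, $N_0\subseteq N$ is obtained from $M_0\subseteq M$ by the flat extension $S\to R_{WR}$ and the addition of a free summand. Hence $e_W=\len M/M_0$. As above, $M_0/S^2=\bigoplus_{\ell_i\in W}(S/\ell_i^{a_i})(a_i)$, and comparing Hilbert series gives
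\[ e_W=\lim_{z\to1}\frac{z^{-d_1}+z^{-d_2}-2-\sum_{\ell_i\in W}(z^{-a_i}-1)}{(1-z)^2}=\sum_{\substack{i<j\\ \ell_i,\ell_j\in W}}a_ia_j-d_1d_2 . \]
Since $M$ has a non-zero element of degree $-a_i$ for each $\ell_i\in W$, we have $d_1\geq\nu_W$, and so $d_1d_2\leq c_W$. Each pair of forms lies in exactly one plane, whence $\ch_2(N)\geq\frac12(n\sigma)^2-c(g)$. It remains to note that $\ch_2(N(-\sigma))=\ch_2(N)-\frac12n\sigma^2$.
\end{proof}

We need the following case of Langer's boundedness theorem, applied to projective space over $\operatorname{Spec}\mathbb Z$.

\begin{thm}[{\cite[Theorem 4.4]{Lan}}]\label{Langer}
Fix integers $n\geq3$ and $r\geq1$ and a real number $\mu$. As $k$ ranges over all algebraically closed fields, the reflexive sheaves $E$ of rank $r$ on $\PP^{n-1}_k$ with $\deg E=0$, $\ch_2(E)\geq0$ and $\mu_{\max}(E)\leq\mu$ form a bounded family. In particular, there is an integer $b\geq1$ such that $E(b)$ is globally generated for all of them.
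\end{thm}

\begin{proof}[Proof of Key Lemma \ref{Key}]
There is an integer $b\geq1$, depending only on $n$ and $m$, such that $N(b-\sigma)$ is globally generated. For $n\geq3$, this follows from Lemmas \ref{Slope} and \ref{Chern} and Theorem \ref{Langer}. For $n=2$, the sheaf $N$ is a sum of two line bundles, and Lemma \ref{Slope} suffices.

Let $v_1,\dots,v_n$ be general sections of $N(b-\sigma)$, regarded as homogeneous vectors of degree $b-\sigma$ in $L^n$. They are linearly independent over $L$. Since $N\to\OO(p)$ is surjective, the forms $h_j=\varepsilon(v_j)$ are general members of a base point free linear system. They therefore form a system of parameters, of degree $D=p-\sigma+b$. The equality $\det N=\OO(\sum a_iH_i)$ shows that Lemma \ref{Euler} applies, and that $G=g\det(v_1,\dots,v_n)$ is a non-zero form of degree $n\sigma+n(b-\sigma)=nb$. Thus
\[ p^n\rho_p(g)=\len R/\big((h_1,\dots,h_n):G\big)=D^n-\len R/(h_1,\dots,h_n,G). \]
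The form $G$ and $n-1$ general linear combinations of the $h_j$ are a system of parameters, so the last length is at most $nbD^{n-1}$. Dividing by $p^n$ completes the proof.
\end{proof}

\subsection{Two consequences of Key Lemma \ref{Key}}

Here $n\geq2$, and $f\in\CC[x_1,\dots,x_n]$ is a product of $d\geq1$ linear forms.

\begin{Corollary}\label{Flat}
If $f$ is semistable, $\delta(f)\leq0$ and $0\leq t<n/d$, then
\[ s(f_p^t)=(1-td/n)^n+O(1/p). \]
\end{Corollary}

\begin{proof}
We may assume that $t>0$ and that $p$ is large. Choose a multiple $\lambda$ of $n$ with $tp-n<\lambda\leq tp$. Key Lemma \ref{Key} applies to $f_p^\lambda$, with $\sigma=\lambda d/n<p$. Now use \eqref{LevelOne}.
\end{proof}

\begin{Corollary}\label{Second}
If $0\leq t\leq1/d$, then
\[ s(f_p^t)\ \geq\ \Big(1-\frac{td}n\Big)^n+\delta(f)\,t^2-\frac{d^3t^3}6-O(1/p). \]
\end{Corollary}

\begin{proof}
Put $\lambda=\lfloor tp\rfloor$ and $g=f_p^\lambda$. We claim that $E_p(g_W)\geq c_Wt^2-O(1/p)$ for each plane $W$, where $c_W$ is computed for $f$.

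If $f_W$ is semistable as a binary form, then $c_W=(\deg f_W)^2/4$ and $\delta(f_W)=0$. The claim follows from Corollary \ref{Flat} in two variables, together with \eqref{LevelOne}. Otherwise, we can write $f_W=x^ah(x,y)$ with $x\nmid h$ and $a>b=\deg h$, so that $c_W=ab$. A scalar multiple of $x^ay^b$ is an initial form of $f_W$. By Lemma \ref{Ranks}, $\rho_p(g_W)\geq(1-\lambda a/p)(1-\lambda b/p)$, and the claim follows again.

Lemma \ref{Planes} and \eqref{LevelOne} now give $s(f_p^t)\geq1-td+c(f)t^2-d^3t^3/6-O(1/p)$. Conclude by \eqref{Taylor} with $\tau=td/n$.
\end{proof}

\section{The main results}

\subsection{Cases of equality}

\begin{thm}\label{Equal}
Let $n\geq2$, and let $f\in\CC[x_1,\dots,x_n]$ be a semistable product of $d\geq1$ linear forms with $\delta(f)\leq0$. If $0\leq t<n/d$, then
\[ s(f_p^t)=\Big(1-\frac{td}{n}\Big)^n+O(1/p)\qquad\text{and}\qquad \frac{\nvol(f^t)}{n^n}=\Big(1-\frac{td}{n}\Big)^n. \]
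\end{thm}

\begin{proof}
The first formula is Corollary \ref{Flat}. For the second, suppose first that $t$ is rational. By Fujita's criterion \cite{Fuj}, the inequalities defining semistability of $f$ imply that $(\PP^{n-1},t\operatorname{div}f)$ is a K-semistable log Fano pair. On the cone over a K-semistable log Fano pair, the normalized volume is minimized by the valuation defined by the grading \cite{LX}. Hence $\nvol(f^t)=(n-td)^n$. The formula extends to real $t$ because $\nvol(f^t)$ is non-increasing in $t$.
\end{proof}

\subsection{Arbitrary hypersurfaces}

We first treat tangent cones that are not unions of hyperplanes.

\begin{Lemma}\label{Curved}
Let $f\in\CC[x_1,\dots,x_n]$ have order $d$, and suppose that its homogeneous part of degree $d$ is not a product of linear forms. Then $s(f_p^t)\geq1-t(d-\frac12)-O(1/p)$ for every $t\geq0$.
\end{Lemma}

\begin{proof}
Let $h$ be an irreducible factor of degree $b\geq2$ of this homogeneous part; necessarily $n\geq3$. The Gauss map of the projective hypersurface $\{h=0\}$ is not constant. As the characteristic is zero, the second fundamental form is non-zero at some smooth point. Choose coordinates $x,y,z,\dots$ so that only $z$ is non-zero at this point, the tangent hyperplane is $\{y=0\}$, and the second fundamental form does not vanish in the $x$-direction. Give $z,x,y$ the weights $0,1,2$, and the remaining variables weight $3$. After rescaling, $\ini(h)=z^{b-2}(yz-x^2)$.

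The ring $k[x,y,z]/(yz-x^2)$ is $k[u^2,uv,v^2]$. Its quotient by $(x^p,y^p,z^p)$ has a basis consisting of the monomials $u^iv^j$ with $i+j$ even, $i,j<2p$ and $\min\{i,j\}<p$. There are at most $3p^2/2$ of these, so $1-\rho_p(yz-x^2)\leq3/(2p)$. By Lemma \ref{Ranks},
\[ 1-\rho_p(f_p)\leq\frac{d-b}p+\frac{b-2}p+\frac3{2p}=\frac{d-\frac12}p . \]
Hence $1-\rho_p(f_p^\lambda)\leq\lambda(d-\frac12)/p$ for every $\lambda$. Take $\lambda=\lfloor tp\rfloor$ and use \eqref{LevelOne}.
\end{proof}

\begin{thm}\label{Small}
Let $n\geq 2$, and let $f\in\CC[x_1,\dots,x_n]$ have order $d\geq1$ at the origin. If $0\leq t<1/(nd^3)$, then
\[ s(f_p^t)\ \geq\ \nvol(f^t)/n^n-O(1/p). \]
\end{thm}

\begin{proof}
The pair is klt at the origin because $td<1$. We may assume that $t>0$. Let $g$ be the homogeneous part of $f$ of degree $d$. Applying \eqref{Monomial} with equal weights, and then \eqref{Taylor}, gives
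\[ \nvol(f^t)/n^n\leq1-td+\tfrac12t^2d^2<1-t\big(d-\tfrac12\big). \]
By Lemma \ref{Curved}, we may therefore assume that $g$ is a product of linear forms.

Among the non-zero subspaces $W\subseteq V$ maximizing $a(W)/\dim W$, choose one, $W_1$, of largest dimension. Repeat this choice in $V/W_1$, using the images of the factors of $g$ that are not in $W_1$, and continue. We obtain a filtration $0=W_0\subset W_1\subset\dots\subset W_r=V$. Let $g_j$ be the product of the images in $W_j/W_{j-1}$ of the factors of $g$ lying in $W_j\setminus W_{j-1}$. Set
\[ n_j=\dim W_j/W_{j-1},\qquad d_j=\deg g_j,\qquad\tau_j=td_j/n_j . \]
By construction, each $g_j$ is semistable in $n_j$ variables, and $\tau_1>\dots>\tau_r\geq0$. Moreover, $\tau_1\leq td<1/(2d^2)\leq1/(d+1)$.

Choose coordinates adapted to the filtration, and let $v$ be the monomial valuation giving the $j$th block of variables the weight $w_j=1/(1-\tau_j)$. The weights decrease strictly with $j$, so $\ini(g)=g_1\cdots g_r$ and $v(g)=\sum d_jw_j\leq dw_1<d+1$. All weights are at least $1$, so every term of $f-g$ has weight at least $d+1$. Thus $\ini(f)=g_1\cdots g_r$, and
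\[ A(v)-t\,v(f)=\sum_jn_jw_j(1-\tau_j)=n . \]
From \eqref{Monomial} and Lemma \ref{Ranks}, we obtain
\[ \frac{\nvol(f^t)}{n^n}\leq\prod_j(1-\tau_j)^{n_j}\qquad\text{and}\qquad s(f_p^t)\geq\prod_js\big((g_j)_p^t\big). \]

It remains to show that $s((g_j)_p^t)\geq(1-\tau_j)^{n_j}-O(1/p)$ for each $j$. This is immediate if $d_j=0$ or $n_j=1$. Otherwise, compute $\delta(g_j)$ in $n_j$ variables. If $\delta(g_j)\leq0$, we apply Corollary \ref{Flat}. If $\delta(g_j)>0$, then
\[ \delta(g_j)\geq\frac1{4n_j}>\frac{d_j^3\,t}6, \]
and we apply Corollary \ref{Second}.
\end{proof}

\end{document}
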